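\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title{Critical Values of Morsifications and Modality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold asked for the least number of critical values of a Morsification of an isolated critical point in $n$ variables, and suggested the answer $n+1$. We determine this number for the general member of the $\mu$-constant class of every Brieskorn--Pham singularity, and so for the general ordinary multiple point of any multiplicity in any dimension: it is the modality plus $2$. We obtain the same answer for every weighted homogeneous singularity after adding either one sufficiently high power of a new variable, or sufficiently many powers with exponents at least $3$. Whether the formula holds in every $\mu$-constant class remains open.
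\end{abstract}

\section{Introduction}

Let $f:(\C^n,\mathbf 0)\to(\C,0)$ be a complex analytic germ with an isolated critical point of Milnor number $\mu\geq2$. A {\it Morsification} of $f$ is an analytic family $f_\lambda$, equal to $f$ at $\lambda=0$, such that, for small $\lambda\neq0$, all of the critical points of $f_\lambda$ near the origin are non-degenerate. There are $\mu$ of these points, but their critical values need not be distinct. We let $\nu(f)$ denote the least number of distinct critical values that a Morsification of $f$ can have.

The non-splitting theorem of Gabrielov \cite{gab}, Lazzeri \cite{laz}, and L\^e \cite{le} implies that $\nu(f)\geq2$. For simple singularities, $\nu(f)=2$. For a Brieskorn--Pham polynomial $x_1^{a_1}+\dots+x_n^{a_n}$, a sum of Chebyshev polynomials shows that $\nu(f)\leq n+1$; such sums go back to Gusein-Zade \cite{gz} and Chmutov (see \cite{agv}).

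In Problem 1975-13 of \cite{arnold}, Arnold asks for the value of $\nu(f)$, with $n+1$ as the conjectural answer. The number $\nu(f)$ varies within a $\mu$-constant class, and we study its value at a general member of the class. A dimension count of the kind used by Gabrielov in \cite{gab} shows that this value is at least $m+2$, where $m$ is the number of moduli. The problem is to find Morsifications which attain this bound. It is easy to force critical values to coincide, but doing so may also force critical points to collide.

\medskip

Fix rational weights $0<w_i\leq 1/2$ for the variables. Let $f_0$ be weighted homogeneous of weight $1$, with an isolated critical point, and let $e_1,\dots,e_\mu$ be a monomial basis of its Jacobian algebra. We number the basis so that $e_1,\dots,e_\ell$ have weight less than $1$ and the remaining $m:=\mu-\ell$ monomials have weight at least $1$. The number $m$ depends only on the weights, and it is the modality of $f_0$; see Theorem \ref{thm:mod}. A germ $f$ has {\it principal part} $f_0$ if all monomials of $f-f_0$ have weight greater than $1$. For such an $f$, and for $u=(u_{\ell+1},\dots,u_\mu)\in\C^m$, we write
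$$f^u:=f+\sum_{j>\ell}u_je_j.$$

\begin{defn}\label{def:sharp}
The weights are {\it sharp} if there is a non-empty Zariski-open set $\Omega$ of weighted homogeneous polynomials of weight $1$, with isolated critical points, such that every germ $f$ with principal part in $\Omega$ satisfies the following: $\nu(f)\leq m+2$, and $\nu(f^u)=m+2$ for all small $u$ outside of a proper analytic subset.
\end{defn}

\noindent{\bf Main Theorem} (Theorem \ref{thm:main}). {\it Let $g$ be any weighted homogeneous polynomial with a degenerate isolated critical point. Suppose that $f_0$ is one of the following:

\smallskip
\noindent a) a Brieskorn--Pham polynomial with $\mu\geq2$;

\smallskip
\noindent b) $g(\mathbf x)+z^a$, where $a$ is sufficiently large in terms of $g$;

\smallskip
\noindent c) $g(\mathbf x)+z_1^{a_1}+\dots+z_q^{a_q}$, where all $a_i\geq3$ and $q$ is sufficiently large in terms of $g$.

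\smallskip
\noindent Then, the weights of $f_0$ are sharp.}

\medskip

The homogeneous case gives an explicit formula.

\medskip

\noindent{\bf Corollary} (Corollary \ref{cor:ord}). {\it For a general germ $f$ of multiplicity $d\geq3$ in $n$ variables,
$$\nu(f)=(d-1)^n-\binom{n+d-1}{n}+n+2.$$}

We also show that, near a Brieskorn--Pham polynomial, the set of $u$ for which $\nu(f_0^u)\leq k$ has dimension exactly $k-2$, whenever $n+1\leq k\leq m+2$. Thus, $\nu$ takes every value from Arnold's up to the general one.

The proof starts from a single Morse polynomial whose critical values have so many coincidences that it is infinitesimally rigid. We then give up these coincidences one at a time, and gain one modulus for each.

We do not settle Arnold's problem for all singularities. In the final section, we say what is missing.

\section{Rigid Morse Polynomials}\label{sec:rigid}

A {\it lower deformation} of $f_0$ is a polynomial $F$ such that all monomials of $F-f_0$ have weight less than $1$. Let $A_F$ be the quotient of $\C[\mathbf x]$ by the partial derivatives of $F$, filtered by weight. The partial derivatives of $f_0$ form a regular sequence, and so the associated graded algebra of $A_F$ is the Jacobian algebra of $f_0$. In particular, $e_1,\dots,e_\mu$ is a basis of $A_F$, and the weight $\wt\phi$ of a non-zero $\phi\in A_F$ is the largest weight of an $e_j$ which occurs in $\phi$. We set
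$$L_F:=\Span(e_1,\dots,e_\ell)\subseteq A_F.$$
This is the image of the polynomials of weight less than $1$. It contains $1$, and it contains the class of $F$, which is also the class of $F-\sum_i w_ix_i\,\partial F/\partial x_i$.

Suppose that $F$ is Morse, with critical points $p_1,\dots,p_\mu$. Evaluation identifies $A_F$ with the algebra $\C^\mu$ of functions on the critical set. For a partition $\pi$ of the critical set, let $P_\pi\subseteq A_F$ be the space of functions which are constant on each block of $\pi$. When $\pi$ is the partition by critical values, we write $P_F$ for $P_\pi$.

\begin{defn}
A Morse lower deformation $F$ with at least two critical values is {\it rigid} if
$$P_F\cap L_F=\Span(1,F).$$
\end{defn}

To explain the name, perturb $F$ to $F+\sum_jt_je_j$. The points $p_i$ persist, and their critical values $v_i(t)$ satisfy
\begin{equation}\label{eq:dv}
\frac{\partial v_i}{\partial t_j}(0)=e_j(p_i).
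\end{equation}
Thus, $F$ is rigid if, to first order, a perturbation of weight less than $1$ which preserves all of the coincidences among the critical values can only translate and rescale those values.

\medskip

We shall use the following fact about sums. If $G$ and $H$ are lower deformations in disjoint sets of variables, then $A_{G+H}=A_G\otimes A_H$ as filtered algebras. Hence, if $\eta_0,\dots,\eta_r\in A_H$ have linearly independent leading forms, and $\phi_0,\dots,\phi_r\in A_G$ are not all zero, then
\begin{equation}\label{eq:wt}
\wt\Big(\sum_j\phi_j\eta_j\Big)=\max_{\phi_j\neq0}\big(\wt\phi_j+\wt\eta_j\big).
\end{equation}

\section{Known Results}\label{sec:known}

In this section, $f$ is an arbitrary germ with $2\leq\mu<\infty$. Let $e_1=1,e_2,\dots,e_\mu$ be a basis of its Jacobian algebra, and let $F_t:=f+\sum_jt_je_j$. We choose a small ball $B$ in $\C^n$, and then a small neighborhood $T$ of the origin in $\C^\mu$, so that the $e_j$ form a basis of the Jacobian algebra of $F_t$ on $B$ for all $t\in T$. The Lyashko--Looijenga map $\Lambda$ sends $t$ to the monic polynomial of degree $\mu$ whose roots are the critical values of $F_t$ on $B$, counted with multiplicity. This map is analytic. Let $S\subseteq T$ be the set where all of the critical values are zero.

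\begin{thm}[\cite{gab}, \cite{laz}, \cite{le}]\label{thm:nonsplit}
The intersection diagram of a distinguished basis of vanishing cycles of an isolated critical point is connected. If $t\in S$, then $F_t$ has exactly one critical point in $B$.
\end{thm}

Therefore, $S$ is the $\mu$-constant stratum. For $t\in S$, we write $\nu(F_t)$ for the invariant of the germ of $F_t$ at its critical point.

\begin{thm}[\cite{gab}, \cite{var}]\label{thm:mod}
The modality of $f$ is $\dim_0S$. If $f$ is weighted homogeneous of weight $1$, this is the number of elements of weight at least $1$ in a monomial basis of the Jacobian algebra.
\end{thm}

We use Theorem \ref{thm:mod} only to interpret the number $m$. The next statement is a version of Gabrielov's dimension count, and we include its proof.

\begin{prop}\label{prop:lower}
For $1\leq k\leq\mu$, the set $S_k:=\{t\in S\mid\nu(F_t)\leq k\}$ is analytic, of dimension at most $k-2$.
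\end{prop}

\begin{proof}
Let $C\subseteq T$ be the analytic set where $F_t$ is not Morse, and let $Y_k$ be the analytic set where $\Lambda(t)$ has at most $k$ distinct roots. The closure $M_k$ of $Y_k-C$ is the union of the components of $Y_k$ which are not contained in $C$. At a point of $T-C$, the matrix $(e_j(p_i))$ is invertible; by (\ref{eq:dv}), the $\mu$ critical values are local coordinates there. Hence, $M_k$ is purely $k$-dimensional, and $\dim(M_k\cap C)\leq k-1$.

The unfolding is versal at each point of $S$. By this and the curve selection lemma, $S_k=S\cap M_k$. Theorem \ref{thm:nonsplit} gives $S\subseteq C$. Both $M_k$ and $C$ are preserved by adding a small constant to $F_t$, and different constants carry $S$ to disjoint sets. Thus, $\dim S_k+1\leq k-1$.
\end{proof}

We need two classical existence results.

\begin{prop}\label{prop:simple}
A simple singularity with $\mu\geq2$ has a Morse lower deformation with exactly two critical values.
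\end{prop}

\begin{proof}
Here, $m=0$, and $\Lambda$ extends to a finite map on $\C^\mu$ which is a covering over the polynomials with distinct roots \cite{loo}. The real Morsifications of A'Campo \cite{ac} and Gusein-Zade \cite{gz} provide a distinguished basis which consists of two consecutive groups of mutually orthogonal cycles. Using the vanishing paths, enclose the corresponding two groups of critical values in disjoint disks, and contract each group to a point of its disk. This motion lifts through $\Lambda$, and the lift has a limit. Each group is a union of distinguished bases for the critical points on the corresponding level of the limit. As their diagrams are connected, all of these critical points are non-degenerate.
\end{proof}

\begin{prop}[compare \cite{thom}]\label{prop:thom}
Suppose that $K\geq2$ and $a\geq K+2$. There is a monic Morse polynomial $H(z)$ of degree $a$ whose critical values are $0,1,\dots,K$, and for which each of $2,\dots,K$ is the value at exactly one critical point.
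\end{prop}

\begin{proof}
Take a path with $a$ vertices. Label its first $K-1$ edges by $2,\dots,K$, and its other edges alternately by $0$ and $1$. To each label, assign the product of the disjoint transpositions given by the edges with that label. The product of these permutations is an $a$-cycle. The Riemann existence theorem produces a covering of the sphere with this monodromy which is totally ramified over $\infty$, and it has genus $0$ by the Riemann--Hurwitz formula. In a suitable coordinate, it is the desired polynomial.
\end{proof}

\section{The Refinement}\label{sec:refine}

We return to the weighted homogeneous setting. Fix an integer $N>0$ such that all of the $Nw_i$ are integers, and write $\lambda*\mathbf x:=(\lambda^{Nw_1}x_1,\dots,\lambda^{Nw_n}x_n)$.

\begin{lem}[The Refinement]\label{lem:refine}
Suppose that $F$ is rigid and has $k_0$ critical values. Then, $k_0\leq m+2$. For each $k$ with $k_0\leq k\leq m+2$, the partition by critical values has a refinement $\pi$ with $k$ blocks such that $P_\pi\cap L_F=\Span(1,F)$. When $k=m+2$, we have $P_\pi+L_F=A_F$.
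\end{lem}

\begin{proof}
If $\pi$ has $k$ blocks and $P_\pi\cap L_F=\Span(1,F)$, then $P_\pi+L_F$ has dimension $k+\ell-2$. Hence, $k\leq m+2$, with equality if and only if $P_\pi+L_F=A_F$.

If $k<m+2$, there is a critical point $p$ whose indicator function $\delta_p$ does not lie in $P_\pi+L_F$. In particular, $\{p\}$ is not a block of $\pi$. Let $\pi'$ be obtained by making $\{p\}$ into a new block. Then, $P_{\pi'}=P_\pi\oplus\C\delta_p$, and $P_{\pi'}\cap L_F=P_\pi\cap L_F$. The lemma follows by induction.
\end{proof}

\begin{thm}\label{thm:crit}
Suppose that $f_0$ has a rigid lower deformation $F$, with $k_0$ critical values. Then:

\smallskip
\noindent 1) the weights of $f_0$ are sharp, and $\Omega$ may be chosen to contain $f_0$;

\smallskip
\noindent 2) for $k_0\leq k\leq m+2$, the set $\{u\mid\nu(f_0^u)\leq k\}$ has dimension $k-2$ at the origin.
\end{thm}

\begin{proof}
Call a pair $(F',\pi)$ {\it transverse} if $F'$ is a Morse lower deformation, $\pi$ is a refinement with $m+2$ blocks of its partition by critical values, and $P_\pi+L_{F'}=A_{F'}$. Let $\Omega$ be the set of weighted homogeneous polynomials of weight $1$, with isolated critical points, which possess a transverse pair. By Lemma \ref{lem:refine}, $f_0\in\Omega$.

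Let $(F',\pi)$ be a transverse pair for $f_0'\in\Omega$, and take the $e_j$ to be a monomial basis for $f_0'$. Let $F'_y$ be any analytic family of functions, defined on a ball containing the critical points of $F'$, with $F'_0=F'$. Consider the vector of the $\mu$ critical values of
$$F'_y+\sum_{j\leq\ell}s_je_j$$
as an element of $\C^\mu/P_\pi$. It vanishes at $(y,s)=(0,0)$. By (\ref{eq:dv}) and transversality, its derivative with respect to $s$ is surjective there. The implicit function theorem gives an analytic $s(y)$, with $s(0)=0$, along which the critical values are constant on the blocks of $\pi$. We apply this twice.

First, let $F'_y-F'$ run through the small weighted homogeneous polynomials of weight $1$. Transversality persists, and so $\Omega$ is open in the classical topology. The conditions which define a transverse pair are algebraic, and so $\Omega$ is constructible, by Chevalley's theorem. Hence, $\Omega$ is Zariski-open.

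Second, let $f$ have principal part $f_0'$, and let
$$F'_\lambda(\mathbf x):=F'(\mathbf x)-f_0'(\mathbf x)+\lambda^{-N}f(\lambda*\mathbf x).$$
On any fixed ball, this is analytic for small $\lambda$, and it equals $F'$ at $\lambda=0$. Set
$$f_\lambda(\mathbf x):=\lambda^N\Big(F'_\lambda+\sum_{j\leq\ell}s_j(\lambda)e_j\Big)(\lambda^{-1}*\mathbf x).$$
Then, $f_\lambda-f$ is a polynomial of weight less than $1$, whose coefficients are analytic in $\lambda$ and vanish at $\lambda=0$. For $\lambda\neq0$, the function $f_\lambda$ has $\mu$ non-degenerate critical points which approach the origin with $\lambda$, and they have at most $m+2$ values. As $f$ has Milnor number $\mu$, there are no other critical points near the origin. Thus, $\nu(f)\leq m+2$.

The same bound holds for $f^u$ when $u$ is small, since $\Omega$ is open. The $e_j$ form a basis of the Jacobian algebra of $f$ (see \cite{agv}), and the $f^u$ form an $m$-dimensional submanifold of the $\mu$-constant stratum of $f$. By Proposition \ref{prop:lower}, $\nu(f^u)\leq m+1$ only on an analytic subset of dimension at most $m-1$. This proves 1).

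\medskip

In 2), the upper bound on the dimension is Proposition \ref{prop:lower}. For the lower bound, take $\pi$ with $k$ blocks as in Lemma \ref{lem:refine}, and take critical points $p$ and $p'$ with $F(p)\neq F(p')$. Let $Z$ be the set of small $t\in\C^\mu$ such that the critical values of $F+\sum_jt_je_j$ are constant on the blocks of $\pi$, and the two values corresponding to $p$ and $p'$ are unchanged. By (\ref{eq:dv}), $Z$ is smooth of dimension $k-2$, with tangent space
$$\{\phi\in P_\pi\mid\phi(p)=\phi(p')=0\}.$$
This space meets $L_F$ only in $0$. Therefore, writing $t=(s,u)\in\C^\ell\times\C^m$, the germ $Z$ is a graph $s=\sigma(u)$ over a closed submanifold $Y$, of dimension $k-2$, of a small polydisk $\Delta\subseteq\C^m$.

For $|\lambda|<1$, put $\lambda\cdot u:=(\lambda^{N(\wt e_j-1)}u_j)_{j>\ell}$. Let $W$ be the closure, in $\Delta\times\{|\lambda|<1\}$, of
$$\{(u,\lambda)\mid\lambda\neq0,\ \lambda\cdot u\in Y\}.$$
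The set $W$ is analytic and purely $(k-1)$-dimensional. It contains $(0,0)$, and has no component inside $\{\lambda=0\}$. Hence, $W_0:=W\cap\{\lambda=0\}$ has dimension $k-2$ at the origin. The functions
$$\lambda^N\Big(F+\sum_{j\leq\ell}\sigma_j(\lambda\cdot u)e_j+\sum_{j>\ell}(\lambda\cdot u)_je_j\Big)(\lambda^{-1}*\mathbf x)$$
form an analytic family over $W$, which equals $f_0^u$ over $W_0$. For $\lambda\neq0$, they have $\mu$ non-degenerate critical points near the origin, with at most $k$ values. By restricting to arcs in $W$, we see that $\nu(f_0^u)\leq k$ for all $(u,0)\in W_0$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

It remains for us to construct rigid polynomials. We begin with the Brieskorn--Pham case.

\begin{lem}\label{lem:bp}
A Brieskorn--Pham polynomial with $q\geq1$ exponents greater than $2$ has a rigid lower deformation whose critical values are $0,1,\dots,r$, for some $r$ with $q/2\leq r\leq q$.
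\end{lem}

\begin{proof}
Squares affect neither the Jacobian algebra nor the critical values, and so we discard them. A Morse lower deformation with exactly two critical values is rigid, and we can normalize the two values to be $0$ and $1$. By Proposition \ref{prop:simple}, this takes care of $x^3+y^4$ and $x^3+y^5$.

In every other case, group the cubes in pairs, leaving at most one unpaired. This writes our polynomial as a sum of $r$ polynomials in disjoint variables, each of the form $z^a$ or $x^3+y^3$. Each summand has a Morse lower deformation $H_i$ with critical values $0$ and $1$, as follows.

For $z^a$, take $(1+T_a(cz))/2$, where $T_a$ is the Chebyshev polynomial and $c$ is chosen to make the result monic. As $T_a-zT_a'/a$ has degree exactly $a-2$, the class of $H_i$ in $A_{H_i}$ has weight $1-2/a$.

For $x^3+y^3$, take $x^3+y^3+3xy$. It has one critical point with value $0$ and three with value $1$. Its class is that of $xy$, which has weight $2/3$.

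Let $H:=H_1+\dots+H_r$. Its critical values are $0,\dots,r$. If $r=1$, we are finished. If $r\geq2$, there are two of the classes $H_i$ whose weights add up to at least $1$. Indeed, all of these weights are at least $1/2$, except for that of an unpaired cube, which is $1/3$; so the claim could fail only for $x^3+y^4$ and $x^3+y^5$.

The $H_i$ are idempotents of $A_H$. Their $j$-th elementary symmetric function $\eta_j$ takes the value $\binom hj$ on the level $H=h$, and so $\eta_0=1,\eta_1=H,\eta_2,\dots,\eta_r$ is a basis of $P_H$. The products $\prod_{i\in I}H_i$ have linearly independent leading forms. For $j\geq2$, the sum $\eta_j$ contains such a product of weight at least $1$, and this product occurs in no other element of the basis. Hence, an element of $P_H\cap L_H$ involves only $\eta_0$ and $\eta_1$.
\end{proof}

For an arbitrary $g$, we cannot force coincidences among the critical values while keeping the deformation Morse. We can, however, force enough of the critical values to be integers. These will produce coincidences after we add a second polynomial.

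\begin{lem}\label{lem:int}
Let $g$ be weighted homogeneous, with a degenerate isolated critical point. There are a Morse lower deformation $G$ of $g$, and critical points $p_1,\dots,p_l$ of $G$, where $l:=\dim L_G\geq2$, such that:

\smallskip
\noindent i) evaluation at $p_1,\dots,p_l$ is an isomorphism $L_G\to\C^l$;

\smallskip
\noindent ii) all of the $G(p_i)$ are integers, $G(p_1)=0$, and $G(p_2)=1$.
\end{lem}

\begin{proof}
The classes of $1$ and of some variable are independent in the Jacobian algebra of $g$, and so $l\geq2$. Let $V\subseteq\C^l$ be the set of vectors $(G(p_1),\dots,G(p_l))$, taken over all Morse lower deformations $G$ and all choices of critical points which satisfy i).

A general linear perturbation $G_0$ of $g$ is Morse. As $L_{G_0}$ is an $l$-dimensional space of functions on the critical set, some choice of $l$ critical points satisfies i). Now vary $G_0$ by the $l$ basis monomials of weight less than $1$. By (\ref{eq:dv}), we see that $V$ has non-empty interior. Since $V$ is constructible, it contains a non-empty Zariski-open set.

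Adding constants and applying the weighted scaling show that $V$ is invariant under the maps $(v_i)\mapsto(cv_i+c')$, where $c\neq0$. Hence, $V$ contains a non-empty Zariski-open subset of the affine space $\{v_1=0,\ v_2=1\}$. Integer points are Zariski-dense in that space.
\end{proof}

Our last lemma uses the polynomial Pell equation, familiar from the work of Abel and Zolotarev.

\begin{lem}\label{lem:pell}
Let $H$ be as in Proposition \ref{prop:thom}. Every non-constant element of $P_H$ has weight at least $1-2K/a$.
\end{lem}

\begin{proof}
Let $E:=2H-1$, and let $U$ be the monic polynomial whose roots are the critical points at which $H$ is $0$ or $1$. Then, $\deg U=a-K$ and
$$E^2-1=U^2R,$$
where $\deg R=2K$. As $H$ is Morse, $R$ has no multiple roots; in particular, $R$ is not a square.

Represent a non-constant element of $P_H$ by a polynomial $\eta$ of degree at most $a-2$. We must show that $\deg\eta\geq a-2K$. There are constants $c$ and $c'$ such that $\eta\equiv cE+c'$ modulo $U$. If $c=0$, then $U$ divides $\eta-c'\neq0$, and we are finished.

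Otherwise, we may assume that $c=1$ and $c'=0$. Then, $\eta=E-UQ$, where $\deg Q=K$, and
$$\eta\,(E+UQ)=1+U^2(R-Q^2).$$
Since $R\neq Q^2$, the right side has degree at least $2(a-K)$. Since $\deg(E+UQ)\leq a$, the result follows.
\end{proof}

\begin{thm}[Main Theorem]\label{thm:main}
Let $g$ be any weighted homogeneous polynomial with a degenerate isolated critical point. Suppose that $f_0$ is one of the following:

\smallskip
\noindent a) a Brieskorn--Pham polynomial with $\mu\geq2$;

\smallskip
\noindent b) $g(\mathbf x)+z^a$, where $a$ is sufficiently large in terms of $g$;

\smallskip
\noindent c) $g(\mathbf x)+z_1^{a_1}+\dots+z_q^{a_q}$, where all $a_i\geq3$ and $q$ is sufficiently large in terms of $g$.

\smallskip
\noindent Then, $f_0$ has a rigid lower deformation, and the weights of $f_0$ are sharp.
\end{thm}

\begin{proof}
By Theorem \ref{thm:crit}, it is enough to find a rigid lower deformation. In case a), this is Lemma \ref{lem:bp}.

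For b) and c), take $G$ and $p_1,\dots,p_l$ from Lemma \ref{lem:int}, and put $v_i:=G(p_i)$. Fix an integer $K$ such that $|v_i|\leq K-1$ for all $i$, and let $w$ be the smallest weight of a variable of $g$. In case b), assume that $a\geq2K/w$, take $H$ from Proposition \ref{prop:thom}, and put $r:=K$. In case c), assume that $q\geq2K$, and take $H$ and $r$ from Lemma \ref{lem:bp}. In both cases, the critical values of $H$ are $0,\dots,r$, and $r\geq K$.

We claim that the Morse polynomial $F:=G+H$ is rigid. Let $\phi\in P_F\cap L_F$. As a function on the critical set, $\phi=\psi\circ F$, where $\psi$ is a function on the set of critical values. In particular, $\phi\in A_G\otimes P_H$. We first show that
\begin{equation}\label{eq:form}
\phi=\phi_0+cH,\qquad\mbox{where }\phi_0\in L_G\mbox{ and }c\in\C.
\end{equation}

In case b), choose a basis $1,\eta_1,\dots,\eta_r$ of $P_H$ whose elements have distinct degrees, and write $\phi=\phi_0+\sum_{j\geq1}\phi_j\eta_j$. By Lemma \ref{lem:pell}, $\wt\eta_j\geq1-w$. A non-constant element of $A_G$ has weight at least $w$. Thus, (\ref{eq:wt}) shows that $\phi_j$ is constant for $j\geq1$, and that $\phi_0\in L_G$. So, $\phi=\phi_0+\eta\circ H$ for a function $\eta$ on $\{0,\dots,r\}$. Since $v_2+h=v_1+(h+1)$, we obtain
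$$\eta(h+1)-\eta(h)=\phi_0(p_2)-\phi_0(p_1)\qquad\mbox{for }0\leq h<r.$$
Hence, $\eta$ is affine, which gives (\ref{eq:form}).

In case c), extend $1,H$ to a basis of $P_H$ with linearly independent leading forms. As $H$ is rigid, the other elements of this basis have weight at least $1$. By (\ref{eq:wt}), $\phi=\phi_0+\phi_1H$, with $\phi_0,\phi_1\in L_G$. Therefore, $\psi$ is affine, with slope $\phi_1(p_i)$, on the set $\{v_i,v_i+1,\dots,v_i+r\}$. This set shares at least two points with $\{0,\dots,r\}$, and so $\phi_1(p_i)=\phi_1(p_1)$ for all $i\leq l$. By i) of Lemma \ref{lem:int}, $\phi_1$ is constant, which again gives (\ref{eq:form}).

Now, $\chi:=\phi-cF=\phi_0-cG$ lies in both $L_G$ and $P_F$. For each $i\leq l$, there are $h,h'\in\{0,\dots,r\}$ such that $v_i+h=v_1+h'$, and so $\chi(p_i)=\chi(p_1)$. Using i) once more, we conclude that $\chi$ is constant. Thus, $\phi\in\Span(1,F)$.
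\end{proof}

In the following corollary, ``general'' is meant in the sense of Definition \ref{def:sharp}.

\begin{cor}\label{cor:ord}
For a general germ $f$ of multiplicity $d\geq3$ in $n$ variables,
$$\nu(f)=(d-1)^n-\binom{n+d-1}{n}+n+2.$$
The right side is an upper bound for $\nu(f)$ whenever the initial form of $f$ lies in a certain non-empty Zariski-open set, regardless of the higher-order terms.
\end{cor}

\begin{proof}
Apply a) of Theorem \ref{thm:main} to $x_1^d+\dots+x_n^d$. Here, $\mu=(d-1)^n$. The basis monomials of weight less than $1$ are all of the monomials of degree at most $d-1$, except for the $n$ powers $x_i^{d-1}$. Hence, $\ell=\binom{n+d-1}{n}-n$.
\end{proof}

\begin{cor}\label{cor:all}
Let $f_0$ be a Brieskorn--Pham polynomial in $n$ variables with $\mu\geq2$, and suppose that $n+1\leq k\leq m+2$. Then, $\{u\mid\nu(f_0^u)\leq k\}$ has dimension $k-2$ at the origin, and there are arbitrarily small $u$ for which $\nu(f_0^u)=k$.
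\end{cor}

\begin{proof}
The polynomial of Lemma \ref{lem:bp} has at most $n+1$ critical values, and so 2) of Theorem \ref{thm:crit} applies. By Proposition \ref{prop:lower}, the set where $\nu\leq k-1$ has smaller dimension.
\end{proof}

\section{Comments, Questions, and Examples}

The number $n+1$ is neither an upper nor a lower bound for $\nu$, even among germs of corank $n$.

\begin{exm}
For $f_0=x^5+y^5$, we have $\mu=16$ and $m=3$. By Corollary \ref{cor:all}, each of $3$, $4$, and $5$ occurs as $\nu(f)$ for ordinary quintuple points $f$ arbitrarily close to $f_0$. The general value is $5$.
\end{exm}

\begin{exm}
For $f_0=x_1^3+\dots+x_n^3$, the proof of Lemma \ref{lem:bp} gives $\nu(f_0)\leq\lceil n/2\rceil+1$. The general triple point in $n$ variables has the same topological type, but has $\nu=2^n-\binom{n+1}{2}+1$.
\end{exm}

The lower bound in Proposition \ref{prop:lower} holds for every isolated critical point, whereas we have attained it only in the cases listed in Theorem \ref{thm:main}. By Theorem \ref{thm:crit}, all of the remaining weighted homogeneous classes would follow from a positive answer to:

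\begin{ques}
Does every weight system of a degenerate isolated critical point admit a rigid Morse polynomial?
\end{ques}

Outside of the semi-weighted homogeneous classes, there is no scaling with which to turn a single polynomial into a Morsification, and our method does not apply. We do not know the answer to:

\begin{ques}
Does $\nu=m+2$ hold at a general point of every $m$-dimensional component of every $\mu$-constant stratum with $\mu\geq2$?
\end{ques}

\end{document}
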